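\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\pc}{{\mathcal P}}
\newcommand{\hc}{{\mathcal H}}
\newcommand{\gc}{{\mathcal G}}
\newcommand{\tc}{{\mathcal T}}
\newcommand{\lc}{{\mathcal L}}
\newcommand{\sg}{{\mathfrak S}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\FS}{\operatorname{FS}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{preremark}[theorem]{Remark}
\newenvironment{remark}{\begin{preremark}\rm}{\hfill$\Diamond$\end{preremark}}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\numberwithin{equation}{section}

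\begin{document}

\title{On complexified smooth Hamiltonian flows, their lifespan and the Rubinstein--Zelditch conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mour\~ao and Nunes showed that a real analytic Hamiltonian flow on a compact real analytic K\"ahler manifold can be continued to small complex times, where it generates a geodesic in the space of K\"ahler metrics. We remove the analyticity hypothesis and determine the exact strip $-T_-<\im\tau<T_+$ on which their conclusions hold. The only obstruction is pointwise: the linearized flow traces a curve in the Siegel disk of each tangent space, and this curve must extend holomorphically.

For integral symplectic forms, the complexified prequantum flow recovers the geodesic on the whole strip. Rubinstein and Zelditch conjectured that the complexified Toeplitz flow does so as well. We prove their conjecture, for all smooth data and with error $O(1/k)$, up to time $\min(T_+,T_-)$. We also show that this range is optimal and that the full conjecture is false, even for real analytic Hamiltonians on a flat elliptic curve.
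\end{abstract}

\tableofcontents

\section{Introduction}

Let $(M,\omega,J_0)$ be a compact connected K\"ahler manifold of complex dimension $n$, and let $h$ be a smooth real function on $M$. According to Semmes \cite{Se} and Donaldson \cite{Do}, the Hamiltonian flow of $h$ at imaginary time should solve the Cauchy problem for geodesics of the Mabuchi metric \cite{M},
\begin{equation}\label{ivp}
\ddot\phi_t=\tfrac12\,|d\dot\phi_t|^2_{\omega_t},\qquad
\omega_t:=\omega+i\partial\bar\partial\phi_t>0,\qquad
\phi_0=0,\qquad \dot\phi_0=-2h .
\end{equation}
Let $T_\pm\in[0,\infty]$ be the supremum of the $T$ for which (\ref{ivp}) has a smooth solution on $0\le\pm t<T$, and put $T_0=\min(T_+,T_-)$. There are two ways of trying to construct this solution.

The first continues the classical flow. For real analytic $\omega$ and $h$, Mour\~ao and Nunes \cite{MN} used Lie series to obtain, for $\tau$ in a small disk, K\"ahler structures $(\omega,J_\tau)$, biholomorphisms $\varphi_\tau:(M,J_\tau)\to(M,J_0)$, a formula for the K\"ahler potentials and a solution of (\ref{ivp}). (See also \cite{BLU}.) For smooth data, Rubinstein and Zelditch \cite{RZ3} showed that the problem is ill-posed. They also showed that it is solvable if and only if the orbits extend holomorphically and the resulting maps of $M$ are differentiable, with differentiable inverses.

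The second continues the quantum flow. Rubinstein and Zelditch \cite{RZ1} exponentiate the Toeplitz operator of $h$ at level $k$, take a logarithmic limit as $k\to\infty$, and conjecture that the result solves the Cauchy problem for as long as a solution exists. They proved convergence to the smooth solution for toric data. Deleporte and Zelditch \cite{DZ} proved it for real analytic data and short times, using analytic Fourier integral operators.

In the present work, we first give the main theorem of \cite{MN} its optimal form. For $x\in M$, the linearized flow along the orbit of $x$ defines a curve in the Siegel disk of $T_xM$. Let $T_\pm(x)$ be the widths of the strips, above and below the real axis, to which this curve extends holomorphically. Theorem \ref{main} states that
$$
T_\pm=\inf_{x}T_\pm(x),
$$
where $x$ may be restricted to any dense set, and that the conclusions of \cite{MN} hold on the whole corresponding strip. Nothing is assumed about the dependence of the extensions on $x$: smoothness, integrability, the extension of the orbits and the invertibility of $\varphi_\tau$ all follow. As a consequence, the Lie series of $J_0$ determines $T_0$ up to a factor of $6$ (Corollary \ref{lie}).

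We then use the complexified prequantum flow to settle the conjecture of \cite{RZ1}. Let $T_Q$ be the time up to which the quantum construction solves the Cauchy problem, so that the conjecture implies $T_Q\ge T_+$. In Theorem \ref{toeplitz} we prove, for all smooth data, that
$$
T_Q\ge\min(T_+,T_-),
$$
with uniform error $O(1/k)$. In Theorem \ref{counter} we find smooth Hamiltonians on a flat torus for which $T_Q=T_-$ while $T_+/T_-$ is arbitrarily large, and real analytic ones for which $T_Q/T_-$ is arbitrarily close to $1$. Thus the inequality is sharp and the conjecture is false. We do not decide whether $T_Q>0$ whenever $T_-=0<T_+$.

Several ideas come from earlier work. The relation between geodesics, Moser maps and holomorphic leaves is that of \cite{Se,Do,RZ3}. Pointwise continuation of Lagrangian subspaces is used for geodesic flows in the theory of adapted complex structures \cite{LS,HK}, and Berndtsson \cite{Be} applies a Schwarz lemma along the leaves. The operator estimated in Section \ref{srz} is a version of the generalized coherent state transform of \cite{KMN}. Products of Bergman projectors for different complex structures are studied in \cite{Ch,Io}.

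\section{Complexification of smooth flows and action on complex structures}

We use the conventions of \cite{MN}. Thus $\iota_{X_h}\omega=dh$, the gradient of $h$ for a K\"ahler structure $(\omega,J)$ is $JX_h$, and
\begin{equation}\label{cartan}
\lc_{JX_h}\omega=2i\,\partial_J\bar\partial_J h .
\end{equation}
We write $\tau=s+it$ and denote the flow of $X_h$ by $\varphi_s$. A map defined on a strip containing $\R$, possibly as a boundary line, is called holomorphic if it is continuous on the strip and holomorphic in its interior. Such a map is determined by its values on $\R$.

Let $\pc_0$ be the $(0,1)$-tangent bundle of $J_0$. The {\it Siegel disk} $\sg_x$ is the set of $(0,1)$-spaces of all $\omega$-compatible complex structures on $T_xM$. It is open in the complex Lagrangian Grassmannian, and its elements are the Lagrangian graphs of linear maps $\mu:\pc_0(x)\to\overline{\pc_0(x)}$ of operator norm $\|\mu\|<1$.

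\begin{definition}
For $x\in M$, let $T_\pm(x)$ be the supremum of the $T\geq0$ such that the curve
$$
\R\ni s\longmapsto\pc_s(x):=(d_x\varphi_s)^{-1}\,\pc_0(\varphi_s(x))\in\sg_x
$$
extends to a holomorphic map $\tau\mapsto\pc_\tau(x)$ from $\{0\le\pm\im\tau<T\}$ to $\sg_x$.
\end{definition}

Because $\sg_x$ is bounded, these extensions depend smoothly on $x$. This is the content of the next lemma, which is in the spirit of the classical theorems on separate analyticity.

\begin{lemma}\label{smooth}
Let $U\subset\R^d$ be open, let $S=\{0\le\im\tau<T\}$ and let $F\in C^\infty(\R\times U)$. Suppose that, for $x$ in a dense subset of $U$, the function $F(\cdot,x)$ has a holomorphic extension to $S$ bounded by $1$. Then this holds for every $x\in U$, and the extension belongs to $C^\infty(S\times U)$.
\end{lemma}

\begin{proof}
Fix a compact rectangle $\Sigma\subset S$ and a compact interval $I\subset\R$ containing $\Sigma\cap\R$ in its interior. The harmonic measure of $I$ is at least some $\vartheta\in(0,1)$ on $\Sigma$. By the two-constants theorem, bounded holomorphic functions on $S$ satisfy
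\begin{equation}\label{two}
\sup_\Sigma|f|\le(\sup_I|f|)^{\vartheta}\,(\sup_S|f|)^{1-\vartheta}.
\end{equation}
Applied to $F(\cdot,x)-F(\cdot,x')$, this gives a local H\"older estimate in $x$. Hence $F$ extends continuously to $S\times U$, is bounded by $1$ and is holomorphic in $\tau$.

Fix $l$ and take an integer $m>l/\vartheta$. Let $\rho$ be a compactly supported mollifier in the variables $(s,x)$ whose moments of orders $1,\dots,m$ vanish. Let $F_j$ be the convolution of $F$ with $\rho$ at scale $2^{-j}$. It is holomorphic in $\tau$, and it is smooth up to $t=0$ because $\partial_tF_j=i\partial_sF_j$.

Let $D$ be a derivative of order at most $l$ in $(s,x)$. Locally uniformly in $x$, the function $D(F_{j+1}-F_j)$ is $O(2^{jl})$ on $S$. It is $O(2^{-jm})$ on $I$, where $F$ is smooth. By (\ref{two}), it is $O(2^{j(l-m\vartheta)})$ on $\Sigma$. These bounds are summable, and $t$-derivatives are multiples of $s$-derivatives. So $F_j\to F$ locally in $C^l$.
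\end{proof}

\begin{theorem}\label{flow}
Suppose that $T_+(x)\ge T>0$ on a dense subset of $M$, and let $S=\{0\le\im\tau<T\}$. Then $\pc_\tau(x)$ is defined and smooth on $S\times M$, and $\pc_\tau$ is the $(0,1)$-tangent bundle of a K\"ahler structure $(\omega,J_\tau)$. The flow extends uniquely to a smooth family of biholomorphisms
$$
\varphi_\tau:(M,J_\tau)\to(M,J_0),\qquad\tau\in S,
$$
such that each orbit $\tau\mapsto\varphi_\tau(x)$ is $J_0$-holomorphic. The same holds for $T_-(x)$ and the lower strip.
\end{theorem}

\begin{proof}
Apply Lemma \ref{smooth} to the entries, in local unitary frames, of the map $\mu(\tau,x)$ whose graph is $\pc_\tau(x)$. We obtain a smooth $\mu$ on $S\times M$, holomorphic in $\tau$, with Lagrangian graph and $\|\mu\|\le1$. Since $\|\mu\|$ is subharmonic in $\tau$ and smaller than $1$ on $\R$, we have $\|\mu\|<1$ everywhere. This defines the compatible almost complex structures $J_\tau$. The identity $\pc_{\tau+s}=\varphi_s^*\pc_\tau$ holds for real $\tau$, hence on $S$.

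Choose local frames $Z_j$ of $\pc_\tau$ and $\beta^l$ of its annihilator which are holomorphic in $\tau$. The functions
$$
\beta^l([Z_i,Z_j]),\qquad\beta^l(\partial_sZ_j-[X_h,Z_j])
$$
are holomorphic in $\tau$ and vanish on $\R$, because $\pc_s=\varphi_s^*\pc_0$. So they vanish identically. The vanishing of the first shows that $J_\tau$ is integrable. The vanishing of the second, with $\partial_tZ_j=i\partial_sZ_j$, shows that the bracket with $\partial_t-iX_h$ preserves the sections of $\pc$. Now $iX_h-J_\tau X_h$ is itself a section of $\pc$. Hence the {\it real} vector field $\partial_t-J_\tau X_h$ also preserves $\pc$.

It follows that the flow $\chi_t$ of the time-dependent field $-J_{it}X_h$ is a biholomorphism from $(M,J_0)$ to $(M,J_{it})$. Put $\varphi_{s+it}=\chi_t^{-1}\circ\varphi_s$. Then $\varphi_\tau^*J_0=J_\tau$ and
$$
\partial_t\varphi_\tau=d\varphi_\tau(J_\tau X_h)=J_0\,d\varphi_\tau(X_h)=J_0\,\partial_s\varphi_\tau .
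$$
So the orbits are holomorphic, which also gives uniqueness.
\end{proof}

\section{Action on K\"ahler structures and geodesics}

From now on, $S=\R\cup\{-T_-<\im\tau<T_+\}$.

\begin{theorem}\label{main}
Let $(M,\omega,J_0)$ be a compact K\"ahler manifold and let $h\in C^\infty(M,\R)$.
\begin{itemize}
\item[(i)] For every dense set $E\subset M$ one has $T_\pm=\inf_{x\in E}T_\pm(x)$. In particular, the K\"ahler structures $(\omega,J_\tau)$ and the biholomorphisms $\varphi_\tau$ of Theorem \ref{flow} exist for all $\tau\in S$, and on no wider strip.
\item[(ii)] The unique smooth solution of (\ref{ivp}) is
$$
\phi_t=-2\int_0^th\circ\varphi_{ir}^{-1}\,dr,
$$
and $\varphi_\tau^*\omega_t=\omega$.
\item[(iii)] Let $\kappa_0$ be a K\"ahler potential on a chart $U$ and put $\theta=\frac i2(\partial-\bar\partial)\kappa_0$. Let $V\subset M$ be open, and let $D$ be a convex open neighbourhood of $0$ in $S$ with $\varphi_\tau(V)\subset U$ for $\tau\in D$. Then, on $V$, the function
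\begin{equation}\label{psi}
\psi_s=-\frac i2\,\kappa_0\circ\varphi_s+sh-\int_0^s\theta(X_h)\circ\varphi_r\,dr
\end{equation}
extends holomorphically to $\tau\in D$, and $-2\im\psi_\tau=(\kappa_0+\phi_t)\circ\varphi_\tau$ is a K\"ahler potential for $(\omega,J_\tau)$.
\end{itemize}
\end{theorem}

\begin{proof}
We treat $t\ge0$, the other side being identical. Suppose first that $T_+(x)\ge T>0$ on $E$. With $\chi_t$ as in the proof of Theorem \ref{flow}, set $\omega_t=\chi_t^*\omega$ and $h_t=h\circ\chi_t$. Then $\omega_t$ is K\"ahler for $J_0$ and, by (\ref{cartan}),
$$
\dot\omega_t=-2i\partial\bar\partial h_t,\qquad\dot h_t=-|dh_t|^2_{\omega_t}.
$$
So $\phi_t=-2\int_0^th_r\,dr$ solves (\ref{ivp}) on $[0,T)$.

Conversely, let $\phi$ be a smooth solution on $[0,T)$. We argue as in \cite{Se,Do,RZ3}. Put $h_t=-\dot\phi_t/2$, let $X_t$ be its Hamiltonian field for $\omega_t$, and let $f_t$ be the flow of $J_0X_t$. By (\ref{cartan}) and (\ref{ivp}) we have $f_t^*\omega_t=\omega$ and $h_t\circ f_t=h$, so $(f_t)_*X_h=X_t$. The maps $\varphi_\tau=f_t\circ\varphi_s$ therefore satisfy
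\begin{equation}\label{leaf}
\partial_s\varphi_\tau=X_t\circ\varphi_\tau,\qquad
\partial_t\varphi_\tau=J_0X_t\circ\varphi_\tau,\qquad
h_t\circ\varphi_\tau=h .
\end{equation}
Their orbits are holomorphic. Hence the common kernel of the forms $d_x(z^j\circ\varphi_\tau)$, for local holomorphic coordinates $z^j$, is holomorphic in $\tau$. It lies in $\sg_x$, since it is the $(0,1)$-space of $\varphi_\tau^*(\omega_t,J_0)=(\omega,\varphi_\tau^*J_0)$. Thus $T_+(x)\ge T$ for every $x$. Moreover $\varphi_\tau$, and with it $\dot\phi_t$, is determined by the real flow. This proves (i) and (ii). When both $T_\pm$ are positive, the Cauchy--Riemann equations show that the two sides match smoothly along $\R$.

For (iii), put $K=\kappa_0+\phi_t$, a function of $(\tau,z)$, and let $\eta_j(\tau)$ be the value of $K_{z^j}$ on the {\it leaf} $\tau\mapsto(\tau,\varphi_\tau(x))$. We have $K_{\bar\tau}=-ih_t$, and $\iota_{X_t}\omega_t=dh_t$ reads $\sum_lK_{z^j\bar z^l}\overline{X_t^l}=i\,\partial_{z^j}h_t$. Hence, by (\ref{leaf}),
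\begin{equation}\label{eta}
\partial_{\bar\tau}\eta_j=K_{z^j\bar\tau}+\sum_lK_{z^j\bar z^l}\overline{X_t^l}=0 .
\end{equation}
Integrating along the leaf, we can define the holomorphic function
$$
\psi_\tau=-\frac i2\kappa_0+\tau h-i\int_0^\tau\sum_j\eta_j\,dz^j .
$$
It agrees with (\ref{psi}) for real $\tau$, since both have the same initial value and the derivative $h-i\,\partial\kappa_0(X_h)\circ\varphi_s$. Finally, $-2\im\psi_\tau$ and $K$ agree at $\tau=0$, and both have differential $-2h\,dt+2\re\sum_j\eta_j\,dz^j$ along the leaf.
\end{proof}

\begin{remark}
If $T_0>0$, then the Taylor series of $z^j\circ\varphi_\tau$ at $\tau=0$ is the Lie series $e^{\tau X_h}\cdot z^j$. So for real analytic data we recover the maps and the potentials of \cite{MN}. For smooth data, (iii) concerns the sum (\ref{psi}) and not its individual terms.
\end{remark}

The next result identifies the hypothesis which replaces real analyticity. Norms are operator norms for the initial metric.

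\begin{corollary}\label{lie}
Let
$$
R=\sup_{m\ge1}\Big(\frac1{m!}\max_M\|\lc_{X_h}^mJ_0\|\Big)^{1/m}\in[0,\infty].
$$
Then $\frac1{2R}\le T_0\le\frac3R$. In particular, (\ref{ivp}) has a smooth solution on a neighbourhood of $t=0$ if and only if $R<\infty$.
\end{corollary}

\begin{proof}
Suppose $R<\infty$. Since $\partial_s^m\varphi_s^*J_0=\varphi_s^*\lc_{X_h}^mJ_0$, the curve $s\mapsto(\varphi_s^*J_0)_x$ extends holomorphically to $|\im\tau|<1/R$. The extension is a complex endomorphism $\mathsf J(\tau)$ which preserves $\omega$ and has square $-1$. Its $(-i)$-eigenspace is a holomorphic curve of Lagrangian subspaces.

For $|\tau|\le1/(2R)$, the Taylor series gives $\|\mathsf J(\tau)-J_0\|\le1$. A vector $v$ in the eigenspace then satisfies $2|v^{1,0}|=|(J_0+i)v|\le|v|$, so the eigenspace lies in $\sg_x$. Since $\mathsf J(\tau+s)=\varphi_s^*\mathsf J(\tau)$, the same is true for $|\im\tau|\le1/(2R)$. Theorem \ref{main} gives the lower bound.

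Now let $0<T<T_0$. Let $\nu(\tau)$ be equal to $\mu(\tau)$ on $\pc_0$ and to $\overline{\mu(\bar\tau)}$ on $\overline{\pc_0}$. It is holomorphic, it anticommutes with $J_0$, and $\|\nu(\tau)\|\le|\tau|/T$ for $|\tau|\le T$ by the Schwarz lemma. The curve $\varphi_s^*J_0$ is continued by
$$
(1+\nu)J_0(1+\nu)^{-1}=J_0+2\nu J_0(1+\nu)^{-1}.
$$
The last term has norm at most $1$ for $|\tau|\le T/3$. Cauchy's inequalities give $R\le3/T$.
\end{proof}

\begin{remark}
For $T_0=\infty$, this recovers the theorem of \cite{Be} that smooth geodesic lines come from holomorphic vector fields.
\end{remark}

\section{Geometric quantization interpretation}

Assume from now on that there is a Hermitian holomorphic line bundle $L\to M$ whose Chern connection $\nabla$ has curvature $-i\omega$. Let $\|\cdot\|$ be the norm of $L^2(M,L^k)$ for the volume form $\omega^n/n!$. The prequantum operator
$$
\hat h=i\nabla_{X_h}+kh
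$$
generates a unitary group $e^{-is\hat h}$, which commutes with multiplication by $h$. For $\tau\in S$, let $\hc_\tau$ be the space of sections of $L^k$ which are covariantly constant along $\pc_\tau$, and let $\Pi_\tau$ be the orthogonal projection onto it. On $\hc_0=H^0(M,L^k)$ we have the norms
$$
\|\sigma\|_t^2=\int_M|\sigma|^2e^{-k\phi_t}\,\frac{\omega_t^n}{n!}.
$$

\begin{theorem}\label{preq}
For every $\tau\in S$, the space $\hc_0$ lies in the domain of $U_\tau=e^{-i\tau\hat h}$, and $U_\tau$ is an isometry from $(\hc_0,\|\cdot\|_t)$ onto $(\hc_\tau,\|\cdot\|)$. For $\sigma\in\hc_0$, the section $U_\tau\sigma$ is smooth on $S\times M$ and holomorphic in $\tau$, with $\partial_\tau U_\tau\sigma=-i\hat hU_\tau\sigma$.
\end{theorem}

\begin{proof}
Pull $L^k$ back to $S\times M$ and multiply its metric by $e^{-k\phi}$. The Chern connection becomes $\tilde\nabla=\nabla-k\partial\phi$, with curvature $k\partial\bar\partial K$, where $\partial$ now includes the variable $\tau$. Along a leaf, $K_\tau=ih_t$ is constant and the $K_{z^j}$ are holomorphic, by (\ref{leaf}) and (\ref{eta}). This says that the leaves are tangent to the kernel of the curvature. Parallel transport along the leaves therefore gives isomorphisms
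$$
\varphi_\tau^*\big(L^k,\ |\cdot|^2e^{-k\phi_t}\big)\longrightarrow\big(L^k,\ |\cdot|^2\big)
$$
which preserve metrics and connections. For a smooth section $\sigma$, let $U'_\tau\sigma$ be the image of $\varphi_\tau^*\sigma$. Since $\varphi_\tau^*(\omega_t,J_0)=(\omega,J_\tau)$, the map $U'_\tau$ is an isometry from $(\hc_0,\|\cdot\|_t)$ onto $\hc_\tau$. The leaves are holomorphic, so $U'_\tau\sigma$ is holomorphic in $\tau$ when $\sigma\in\hc_0$.

At $t=0$ we have $\partial\phi=ih\,d\tau$. Hence $\partial_sU'_s\sigma=U'_s(\nabla_{X_h}-ikh)\sigma$ for every smooth $\sigma$, that is, $U'_s=e^{-is\hat h}$. The differential equation follows by analytic continuation. So does the identity $EU'_\tau\sigma=e^{-i\tau\hat h}E\sigma$, for $\sigma\in\hc_0$ and the spectral projection $E$ of $\hat h$ on any bounded interval. Letting $E$ increase to the identity gives $U_\tau\sigma=U'_\tau\sigma$.
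\end{proof}

For a Hilbert norm $\mathcal N$ on $\hc_0$, put
$$
\FS_k(\mathcal N)(x)=\frac1k\log\Big(k^{-n}\sup_{\sigma\ne0}\frac{|\sigma(x)|^2}{\mathcal N(\sigma)^2}\Big).
$$
We shall use the following standard facts about the Bergman projector $\Pi$ of a K\"ahler structure $(\omega,J)$. They hold for large $k$, uniformly over smooth compact families of such structures. (See \cite{DLM} and Chapters 1 and 4 of \cite{MM}.)
\begin{itemize}
\item[(B1)] Holomorphic sections $v$ satisfy $\|\nabla v\|\le C\sqrt k\,\|v\|$. Smooth sections $w$ satisfy $\|(1-\Pi)w\|\le Ck^{-1/2}\|\bar\partial w\|$.
\item[(B2)] $|\Pi(x,y)|\le C_mk^n(1+\sqrt k\,d(x,y))^{-m}$ for every $m$.
\item[(B3)] In exponential coordinates at $x$, with $L$ trivialized along rays, the kernel $k^{-n}\Pi(Z/\sqrt k,Z'/\sqrt k)$ converges to the Bargmann kernel
$$
B_J(Z,Z')=(2\pi)^{-n}\exp\big(-\tfrac14|Z-Z'|_J^2-\tfrac i2\omega(Z,Z')\big),
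$$
uniformly for $x\in M$ and bounded $Z,Z'\in T_xM$.
\end{itemize}
The exponential map of any fixed metric may be used in (B3), since two such maps agree to first order. By (B3) on the diagonal, $\FS_k(\|\cdot\|_t)=\phi_t+O(1/k)$. Theorem \ref{preq} therefore expresses the geodesic in terms of the Cauchy data alone.

\begin{corollary}\label{whole}
Uniformly for $t$ in compact subsets of the whole lifespan,
$$
\phi_t=\FS_k\big(\|e^{t\hat h}\cdot\|\big)+O(1/k).
$$
\end{corollary}

When the geodesic exists at both times $t$ and $-t$, the spaces $\hc_\tau$ and $\hc_{\bar\tau}$ can be paired. The next two lemmas show that this pairing is conserved by the flow and is uniformly nondegenerate.

\begin{lemma}\label{pair}
Let $|\im\tau|<T_0$, let $\sigma,\sigma'\in\hc_0$ and let $O$ be one of the operators $1$, $h$, $\hat h$. Then $\langle OU_\tau\sigma,U_{\bar\tau}\sigma'\rangle=\langle O\sigma,\sigma'\rangle$.
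\end{lemma}

\begin{proof}
The left-hand side is holomorphic in $\tau$. It is constant on $\R$, where $U_s$ is unitary and commutes with $O$.
\end{proof}

\begin{lemma}\label{angle}
For $\tau,\tau'$ in a compact subset of $S$, large $k$ and all $w\in L^2(M,L^k)$,
$$
\|w\|\le C\big(\|(1-\Pi_\tau)w\|+\|\Pi_{\tau'}w\|\big).
$$
\end{lemma}

\begin{proof}
Write $\Pi=\Pi_\tau$ and $\Pi'=\Pi_{\tau'}$, and let $B,B'$ be the corresponding Bargmann projectors on $L^2(T_xM)$. Both commute with the Heisenberg group, which acts irreducibly on the range of $B$. Hence $BB'B=a(x)B$ for a scalar $a(x)$. The two ranges contain positive Gaussians $e,e'$ of unit norm, and
$$
a(x)=\|B'e\|^2\ge\langle e,e'\rangle^2\ge2c^2>0,
$$
with $c$ independent of $x,\tau,\tau'$.

The kernel of $\Pi\Pi'\Pi-a\Pi$ satisfies the bounds (B2). By (B3) and dominated convergence, it is uniformly $o(k^n)$ where $\sqrt k\,d(x,y)$ is bounded. Schur's test shows that its operator norm tends to $0$. So $\|\Pi'v\|\ge c\|v\|$ for $v\in\hc_\tau$ and large $k$. Taking $v=\Pi w$ gives $c\|\Pi w\|\le\|\Pi'w\|+\|(1-\Pi)w\|$, which implies the lemma.
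\end{proof}

\section{Relation with the Rubinstein--Zelditch approach}\label{srz}

Let $\tc_k(u)=\Pi_0u\Pi_0$ be the Toeplitz operator of a function $u$, and put $A=k\tc_k(h)$. In our normalization, which is that of \cite{DZ}, the potentials introduced in \cite{RZ1} are
\begin{equation}\label{rzpot}
\phi^k_t=\FS_k\big(\|e^{tA}\cdot\|\big)=\frac1k\log\big(k^{-n}e^{-2tA}(x,x)\big),\qquad
\phi^\infty=\lim_{m\to\infty}\Big(\sup_{k\ge m}\phi^k\Big)^*,
\end{equation}
where the star denotes upper semicontinuous regularization. The {\it quantum lifespan} $T_Q$ is the supremum of the $T$ such that $\phi^\infty$ has the Cauchy data of (\ref{ivp}) and solves
$$
(\omega+i\partial\bar\partial\phi^\infty)^{n+1}=0\quad\text{on }\{0<\im\tau<T\}\times M
$$
in the sense of Bedford and Taylor. The conjecture in \cite[Section 2]{RZ1} states that $T_Q$ is the maximal time for which this Cauchy problem has a weak solution. In particular, it asserts that $T_Q\ge T_+$.

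\begin{theorem}\label{toeplitz}
Let $\omega$ and $h$ be smooth and let $0<b<T_0$. There is a constant $C$ such that, for large $k$, $|t|\le b$ and $\sigma\in\hc_0$,
\begin{equation}\label{equiv}
C^{-1}\|\sigma\|_t\le\|e^{tA}\sigma\|\le C\|\sigma\|_t .
\end{equation}
Consequently $\phi^k=\phi+O(1/k)$ uniformly on $[-b,b]\times M$, and $T_Q\ge T_0$. The same holds if $A$ is replaced by $\Pi_0\hat h\Pi_0$.
\end{theorem}

\begin{proof}
Put $\sigma_t=e^{-tA}\sigma$ and $v=U_{it}\sigma_t\in\hc_{it}$. Then $\|v\|=\|\sigma_t\|_t$ and
$$
\dot v=\hat hv-U_{it}A\sigma_t .
$$
By Gr\"onwall's inequality, it suffices to prove $\|\dot v\|\le C\|v\|$. By Lemma \ref{angle}, we only need to bound $(1-\Pi_{it})\dot v$ and $\Pi_{-it}\dot v$.

Since the curvature of $L^k$ is $-ik\omega$, we have $[\hat h,\nabla_Z]=i\nabla_{[X_h,Z]}$. For a section $Z$ of $\pc_{it}$, this gives $\nabla_Z\hat hv=-i\nabla_{[X_h,Z]}v$. Both parts of (B1) then yield
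$$
\|(1-\Pi_{it})\dot v\|=\|(1-\Pi_{it})\hat hv\|\le Ck^{-1/2}\|\nabla v\|\le C\|v\| .
$$

Next let $v'=U_{-it}\sigma'$ be any element of $\hc_{-it}$. By Lemma \ref{pair},
$$
\langle U_{it}A\sigma_t,v'\rangle=\langle A\sigma_t,\sigma'\rangle=\langle kh\sigma_t,\sigma'\rangle=\langle khv,v'\rangle .
$$
Therefore $\langle\dot v,v'\rangle=i\langle\nabla_{X_h}v,v'\rangle$. The bundles $\pc_{it}$ and $\overline{\pc_{-it}}$ are transverse, because the Hermitian form $i\omega(Z,\bar Z)$ is definite on each of them, with opposite signs. So we can write $X_h=Y+\overline{Y'}$ with $Y\in\pc_{it}$ and $Y'\in\pc_{-it}$. As $\nabla_Yv=0$ and $\nabla_{Y'}v'=0$, integration by parts gives
$$
\langle\nabla_{X_h}v,v'\rangle=-\langle(\operatorname{div}\overline{Y'})\,v,v'\rangle .
$$
Hence $\|\Pi_{-it}\dot v\|\le C\|v\|$, which proves (\ref{equiv}). For $A=\Pi_0\hat h\Pi_0$, the same computation gives $\Pi_{-it}\dot v=0$. Applying $\FS_k$ to (\ref{equiv}) gives the remaining statements.
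\end{proof}

\begin{remark}
By Theorem \ref{preq}, the choice $A=\Pi_0\hat h\Pi_0$ gives the Bergman geodesic tangent to $t\mapsto\|\cdot\|_t$ at $t=0$. This is the one considered in \cite[Theorem 1]{DZ}. That theorem therefore holds, with the same rate, for smooth data and on every compact subinterval of $(-T_0,T_0)$.
\end{remark}

\section{The flat torus}

The backward lifespan entered Theorem \ref{toeplitz} through the pairing. We now show that it cannot be removed from the statement. Let
$$
M=\C/\Lambda,\qquad\Lambda=\ell(\Z+i\Z),\qquad\ell=\sqrt{2\pi},\qquad\omega=dx\wedge dy,
$$
and let $L$ be any prequantum line bundle on $M$.

\begin{theorem}\label{counter}
Let $N\ge2$ be an integer.
\begin{itemize}
\item[(i)] There is a smooth $h$ on $M$ with $0<T_-=T_Q<T_+/N$.
\item[(ii)] There is a real analytic $h$ on $M$ with $T_-\le T_Q<(1+1/N)T_-$ and $T_Q<T_+/N$.
\end{itemize}
In particular, the Rubinstein--Zelditch conjecture is false.
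\end{theorem}

For a trigonometric polynomial $p$, we shall see that $\phi^k$ converges to $\phi$ on the whole lifespan. After time $T_-$, however, the Toeplitz operators of oscillating functions of $p$ can be exponentially large for $\|\cdot\|_t$. This destroys the convergence for generic Hamiltonians of the form $p+g\circ p$.

\subsection{Complex time flows}

We lift the flow to maps $z_s:\C\to\C$. Suppose that these extend to a smooth family $z_\tau$, holomorphic in $\tau$ on a strip. Then $z_{s+it}=z_{it}\circ z_s$, and $\ker dz_\tau$ lies in the Siegel disk wherever the Jacobian of $z_\tau$ is positive. Theorem \ref{main} therefore gives, for $T$ within the strip,
\begin{equation}\label{jac}
\det dz_{it}>0\ \text{ on $M$ for }0\le\pm t<T\quad\Longrightarrow\quad T_\pm\ge T .
\end{equation}
If $h=f\circ p$, the flows of $h$ and $p$ are related by
\begin{equation}\label{repar}
z^h_\tau(q)=z^p_{f'(p(q))\tau}(q).
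\end{equation}
By (\ref{jac}), any strict lower bounds for $T_\pm(p)$ thus persist when $f$ is $C^2$-close to the identity. By Theorem \ref{main}(ii), the geodesic depends continuously on such $f$, in the uniform norm on compact time intervals.

Put $K_t=|z|^2/2+\phi_t$ and $w_t=2\partial_zK_t$. By (\ref{eta}), $w_t\circ z_\tau$ is holomorphic in $\tau$, and it equals $\bar z_s$ for real $\tau$. Suppose that the Hamiltonian is a real trigonometric polynomial $p=P(z,\bar z)$, where $P(z,w)=\sum_\alpha c_\alpha e^{\alpha z-\bar\alpha w}$ is a finite sum. Continuing the conservation of energy and Hamilton's equation $\dot z=-2ip_{\bar z}$ along the leaves, we obtain from (\ref{leaf})
\begin{equation}\label{hj}
P(z,w_t)=-\tfrac12\dot\phi_t,\qquad -2iP_w(z,w_t)=X_t .
\end{equation}
Here tangent vectors are identified with complex numbers.

Sections of $L^k$ are functions on $\C$, with pointwise norm $|\sigma|e^{-k|z|^2/4}$, which are invariant under the magnetic translations $W_\lambda$, $\lambda\in\Lambda$. These translate the pointwise norm and commute with the Bargmann projector. So, for a function $u$ on $M$,
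\begin{equation}\label{barg}
\tc_k(u)\sigma(z)=\frac k{2\pi}\int_\C e^{k(z-\zeta)\bar\zeta/2}\,u(\zeta)\sigma(\zeta)\,d^2\zeta .
\end{equation}

\subsection{Trigonometric polynomials}

\begin{lemma}\label{trig}
Let the Hamiltonian be a real trigonometric polynomial $p$, and let $b<T_+$. Then, for $0\le t\le b$ and large $k$,
$$
e^{-C\sqrt k}\|\sigma\|_t\le\|e^{tA}\sigma\|\le e^{C\sqrt k}\|\sigma\|_t .
$$
In particular, $\phi^k\to\phi$ uniformly on $[0,b]\times M$.
\end{lemma}

\begin{proof}
By (\ref{barg}) and the reproducing property,
$$
\tc_k(e^{\alpha z-\bar\alpha\bar z})\sigma(z)=e^{\alpha z-2|\alpha|^2/k}\,\sigma(z-2\bar\alpha/k).
$$
Let $z$ range over a fundamental square, and put $\zeta_r=z-2r\bar\alpha/k$ for $0\le r\le1$. Then
$$
\frac d{dr}\Big(e^{\alpha z-(1-r)\bar\alpha w_t(z)}\sigma(\zeta_r)\Big)
=-\frac{2\bar\alpha}k\,e^{\alpha z-(1-r)\bar\alpha w_t(z)}\Big(\sigma'(\zeta_r)-\frac k2w_t(z)\sigma(\zeta_r)\Big).
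$$
The quantities $k(w_t(z)-w_t(\zeta_r))$ and $k(K_t(z)-K_t(\zeta_r))$ are bounded. Moreover $\sigma'-\frac k2w_t\sigma$ is the Chern derivative for the weight $e^{-kK_t}$, so by (B1) its norm is at most $C\sqrt k\|\sigma\|_t$. Integrating in $r$, summing over $\alpha$ and using (\ref{hj}), we get
$$
\big\|A\sigma+\tfrac k2\dot\phi_t\,\sigma\big\|_t\le C\sqrt k\,\|\sigma\|_t .
$$
For $\sigma_t=e^{-tA}\sigma$, it follows that
$$
\frac d{dt}\|\sigma_t\|_t^2=-2\re\big\langle A\sigma_t+\tfrac k2\dot\phi_t\sigma_t,\sigma_t\big\rangle_t+O(1)\|\sigma_t\|_t^2=O(\sqrt k)\,\|\sigma_t\|_t^2 ,
$$
where the $O(1)$ term comes from the volume form. Gr\"onwall's inequality concludes the proof.
\end{proof}

Let $D^2$ denote the real Hessian. We call a real trigonometric polynomial $p$ {\it unstable at time} $b\in(0,T_+)$ if the following two conditions hold:
\begin{itemize}
\item[(a)] $D^2\big(K_b-2\re(\gamma z^2)\big)$ is everywhere positive definite, for some $\gamma\in\C$;
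\item[(b)] $D^2K_b(X_b,X_b)<0$ at some point $\zeta_0$.
\end{itemize}

\begin{lemma}\label{growth}
If $p$ is unstable at time $b$, then there are $\xi,\delta>0$ such that, for all large $k$, the operator $\tc_k(e^{ik\xi p})$ has norm at least $e^{5\delta k}$ with respect to $\|\cdot\|_b$.
\end{lemma}

\begin{proof}
Write $K=K_b$. Choose a quadratic polynomial $Q(z)=\gamma z^2+\cdots$ such that $K-2\re Q$ vanishes at $\zeta_0$ together with its gradient. By (a) and periodicity,
\begin{equation}\label{minor}
K-2\re Q\ge c|z-\zeta_0|^2,\qquad2Q'(\zeta_0)=w_b(\zeta_0),
\end{equation}
for some $c>0$. In particular $|\gamma|<1/4$. The holomorphic section $\sigma=\sum_\lambda W_\lambda e^{kQ}$ satisfies $\|\sigma\|_b\le C$. By (\ref{barg}), we have $\tc_k(e^{ik\xi p})\sigma=\sum_\lambda W_\lambda G_k$, where
$$
G_k(z)=\frac k{2\pi}\int_\C\exp k\Big[\tfrac12(z-\zeta)\bar\zeta+Q(\zeta)+i\xi P(\zeta,\bar\zeta)\Big]\,d^2\zeta .
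$$
Taking absolute values under the integral gives
$$
|G_k|\,e^{-kK/2}\le Ce^{k(C-c'|z-\zeta_0|^2)},
$$
with $C$ and $c'>0$ independent of $\xi\in\R$. We can therefore fix $\rho$ so large that the sum of $|G_k|e^{-kK/2}$ over the points of any translate of $\Lambda$ lying in $|z-\zeta_0|>\rho$ is bounded, uniformly in $k$ and $\xi$.

For $|z-\zeta_0|\le\rho$, treat $\zeta$ and $\bar\zeta$ as independent variables and substitute $\zeta=z+u$, $\bar\zeta=2Q'(z)+u'$. The phase becomes
$$
Q(z)-\tfrac12uu'+\gamma u^2+i\xi P\big(z+u,\,2Q'(z)+u'\big).
$$
For small $\xi$, it has a critical point
$$
u=2i\xi P_w+O(\xi^2),\qquad u'=2i\xi P_z+8i\gamma\xi P_w+O(\xi^2),
$$
with critical value
\begin{equation}\label{crit}
Q_\xi(z)=Q(z)+i\xi P-\xi^2\big(2P_zP_w+4\gamma P_w^2\big)+O(\xi^3),
\end{equation}
where $P$ and its derivatives are evaluated at $(z,2Q'(z))$.

On the planes $u'=\bar u+{\rm const}$, with bounded constant, $P$ and its derivatives are bounded. We may thus translate the plane of integration so that it passes through the critical point. For small $\xi$, the real part of the phase is uniformly strictly concave on that plane. Laplace's method then shows that $G_k(z)e^{-kQ_\xi(z)}$ has a finite nonzero limit as $k\to\infty$.

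Let $V=X_b(\zeta_0)$ and $\zeta_1=\zeta_0+\xi V$. By (\ref{hj}) and (\ref{minor}), at the point $(\zeta_0,2Q'(\zeta_0))$ the value of $P$ is real and $V=-2iP_w$. The coefficient of $\xi^2$ in $Q_\xi(\zeta_1)$ is, by (\ref{crit}),
$$
\gamma V^2+i(P_z+4\gamma P_w)V-2P_zP_w-4\gamma P_w^2=0 .
$$
Consequently,
$$
2\re Q_\xi(\zeta_1)-K(\zeta_1)=-\tfrac12\xi^2\,D^2K(V,V)+O(\xi^3),
$$
which is positive for small $\xi>0$, by (b). At the other points of $\zeta_1+\Lambda$ in the disk $|z-\zeta_0|\le\rho$, the function $2\re Q_\xi-K$ is negative for small $\xi$, by (\ref{minor}).

Fix such a $\xi$. Then $|\tc_k(e^{ik\xi p})\sigma|\,e^{-kK/2}$ grows exponentially in $k$ at $\zeta_1$. By (B2), this value is at most $C\sqrt k\,\|\tc_k(e^{ik\xi p})\sigma\|_b$, and the lemma follows.
\end{proof}

\subsection{Generic perturbations}

\begin{proposition}\label{generic}
Let $p$ be unstable at time $b$, let $\xi,\delta$ be as in Lemma \ref{growth}, and let $I=p(M)$. Let $\gc$ be either $C^\infty(I,\R)$ or the closure of the real polynomials for the supremum norm on $\{\lambda\in\C:\operatorname{dist}(\lambda,I)\le\delta/\xi\}$. Then, for $g$ in a residual subset of a neighbourhood of $0$ in $\gc$, the Hamiltonian $p+g\circ p$ satisfies $T_Q\le b<T_+$.
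\end{proposition}

\begin{proof}
Denote by $\phi^g$, $\phi^{g,k}$ and $A_g$ the objects associated with $p+g\circ p$, and keep $\phi$ and $\|\cdot\|_t$ for those of $p$. Fix $b'$ with $b<b'<T_+(p)$. Since $p$ is real analytic, $T_-(p)>0$. By (\ref{jac}) and (\ref{repar}), there is an open neighbourhood $\mathcal U$ of $0$ in $\gc$ on which $T_->0$, $T_+>b'$ and $|\phi^g-\phi|\le\delta$ on $[0,b]\times M$. Consider the open sets
\begin{align*}
O_m&=\Big\{g\in\mathcal U:\ \max_{[0,b']\times M}|\phi^{g,k}-\phi^g|<1/m\ \text{ for some }k\ge m\Big\},\\
O'_m&=\Big\{g\in\mathcal U:\ \max_{[0,b]\times M}(\phi^{g,k}-\phi^g)>\delta\ \text{ for some }k\ge m\Big\}.
\end{align*}
By Lemma \ref{trig}, $O_m$ contains all polynomials in $\mathcal U$, so it is dense.

We claim that $O'_m$ is dense too. If not, some polynomial $g_0$ has a neighbourhood $\mathcal W\subset\mathcal U$ disjoint from $O'_m$. For $g\in\mathcal W$, $k\ge m$ and $0\le t\le b$, we then have $\phi^{g,k}_t\le\phi_t+2\delta$. By the definition of $\FS_k$, this implies
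\begin{equation}\label{up}
\|e^{-tA_g}\sigma\|_t\le C\sqrt k\,e^{\delta k}\|\sigma\| .
\end{equation}
Write $A=A_{g_0}$. Lemma \ref{trig} and $|\phi^{g_0}-\phi|\le\delta$ give
\begin{equation}\label{both}
e^{-\delta k/2-o(k)}\|\sigma\|_t\le\|e^{tA}\sigma\|\le e^{\delta k/2+o(k)}\|\sigma\|_t .
\end{equation}

Let $g_k(\lambda)$ be $e^{-2\delta k}\cos(k\xi\lambda)$ or $e^{-2\delta k}\sin(k\xi\lambda)$. For either choice of $\gc$, we have $g_k\to0$ in $\gc$. So $g_0+\varepsilon g_k\in\mathcal W$ for $-1\le\varepsilon\le1$ and large $k$. Put
$$
B=k\,\tc_k(g_k\circ p),\qquad\Phi(\varepsilon,t)=e^{tA}e^{-t(A+\varepsilon B)} .
$$
By (\ref{up}) and (\ref{both}), $\|\Phi\|\le e^{3\delta k/2+o(k)}$ on the rectangle $[-1,1]\times[0,b]$.

The function $\Phi$ is entire, and it is bounded by $e^{Ck}$ for complex $|\varepsilon|\le2$, $|t|\le2b$. Hence a Taylor polynomial of degree $O(k)$ approximates $\Phi$ on the rectangle within $1$ in the $C^2$ norm. Recall Markov's inequality: on an interval of length $l$, a polynomial $f$ of degree $d$ satisfies $\sup|f'|\le2d^2l^{-1}\sup|f|$. Applying it in each variable, we obtain
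$$
\|e^{bA}Be^{-bA}\|=\|\partial_\varepsilon\partial_t\Phi(0,b)\|\le e^{3\delta k/2+o(k)} .
$$
By (\ref{both}), $B$ has norm at most $e^{5\delta k/2+o(k)}$ with respect to $\|\cdot\|_b$. Combining the two choices of $g_k$, we see that $\tc_k(e^{ik\xi p})$ has norm at most $e^{9\delta k/2+o(k)}$. This contradicts Lemma \ref{growth} and proves the claim.

Now let $g$ belong to the residual set $\bigcap_m(O_m\cap O'_m)$, and let $\phi^\infty$ be its potential (\ref{rzpot}). Membership in all $O_m$ gives $\phi^\infty\ge\phi^g$ on $[0,b']\times M$. Membership in all $O'_m$ gives, by compactness and upper semicontinuity, a point $(t_0,x_0)\in[0,b]\times M$ where $\phi^\infty\ge\phi^g+\delta$. By Theorem \ref{toeplitz}, $\phi^\infty=\phi^g$ for small $|t|$, so $t_0>0$.

Suppose that $T_Q>b$. Then $\phi^\infty$ and $\phi^g$ are bounded weak geodesics on an interval $(0,b'')$ containing $t_0$. The Monge--Amp\`ere energy $\mathcal E$ is affine along bounded weak geodesics (see \cite{Da}). The two energies agree for small $t$, so they agree at $t_0$. In complex dimension one, this reads
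$$
0=\mathcal E(\phi^\infty_{t_0})-\mathcal E(\phi^g_{t_0})
=\frac12\int_M(\phi^\infty_{t_0}-\phi^g_{t_0})\big((\omega+i\partial\bar\partial\phi^\infty_{t_0})+(\omega+i\partial\bar\partial\phi^g_{t_0})\big).
$$
The integrand is nonnegative and the last form is K\"ahler. So the two $\omega$-subharmonic functions $\phi^\infty_{t_0}$ and $\phi^g_{t_0}$ agree almost everywhere, hence everywhere. This contradicts the inequality at $x_0$.
\end{proof}

\subsection{Construction of the Hamiltonians}

\begin{proof}[Proof of Theorem \ref{counter}]
Let $m=3N+2$, and let $\mathcal F(\theta)=\sum_{|j|<m}(1-|j|/m)e^{ij\theta}\ge0$ be the Fej\'er kernel. Define an even trigonometric polynomial $F(y)$ by
$$
F''(y)=\frac{\mathcal F(\ell y)-1}{m-1}.
$$
Then $-1/(3N+1)\le F''\le1$. The maximum is nondegenerate and is attained only at $y=0$ modulo $\ell$. The Hamiltonian $F(y)$ has
\begin{equation}\label{model}
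z_\tau=x+\tau F'(y)+iy,\qquad dz_{it}=\operatorname{diag}\big(1,\ 1+tF''(y)\big).
\end{equation}

Put $p_0=F(y)+\epsilon\cos\ell x$. Its Hamilton equations are entire on $\C^2$. For small $\epsilon$, their solutions with real initial data therefore exist for $|\tau|\le4N$, and they converge smoothly to those of $F$ as $\epsilon\to0$. Composing with the real flow defines $z_\tau$ for $|\im\tau|<4N$.

We fix a small $\epsilon>0$, and then a small open neighbourhood $\mathcal V$ of the identity in $C^\infty(p_0(M),\R)$, on which $f'>0$. By (\ref{repar}), for $h=f\circ p_0$ with $f\in\mathcal V$, the maps $z_{it}$ with $|t|\le3N$ are as close as we wish to those of (\ref{model}), in the $C^3$ norm in $(t,x,y)$. In particular $T_+\ge3N$, by (\ref{jac}).

Since $h$ is even in $y$, we have $z_\tau(\bar q)=\overline{z_{-\bar\tau}(q)}$. Thus $z_{it}$ commutes with complex conjugation. Its Jacobian is even in $y$, and on the line $y=0$,
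$$
dz_{it}=\operatorname{diag}\big(d_1(t,x),\ d_2(t,x)\big),
$$
with $d_1$ close to $1$ and $d_2$ close to $1+t$ in $C^1$. For each $x$, the function $t\mapsto d_2(-t,x)$ is decreasing on $[0,2]$ and has one zero there, which is close to $1$. Let $T_*(f)$ be the minimum of these zeros over $x$. It depends continuously on $f$. We claim that
\begin{itemize}
\item[(1)] $T_-\ge T_*(f)$;
\item[(2)] if $f$ is a polynomial, then $f\circ p_0$ is unstable at every time $b\in(T_*(f),2]$.
\end{itemize}

For $0\le t\le1/2$, the Jacobian of $z_{-it}$ is positive. For $1/2\le t\le2$, it is even in $y$ and $C^2$-close to $1-tF''(y)$, so its minimum in $y$ is attained at $y=0$. There it is positive if $t<T_*(f)$. Now (1) follows from (\ref{jac}).

For (2), note that $w_t\circ z_\tau=\overline{z_{\bar\tau}}$, since both sides are holomorphic in $\tau$ and agree on $\R$. The Euclidean gradient of $K_b$ is $\bar w_b$. Hence
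$$
(D^2K_b)\circ z_{ib}=dz_{-ib}\,(dz_{ib})^{-1}.
$$
For $0\le b\le2$, this matrix is close to
$$
\operatorname{diag}\Big(1,\ \frac{1-bF''}{1+bF''}\Big)\ \ge\ \operatorname{diag}\big(1,-\tfrac13\big).
$$
So condition (a) holds with $\gamma=1/8$. If $b>T_*(f)$, we can choose $x$ with $d_2(-b,x)<0$ and $\sin\ell x\ne0$. At the point $q=(x,0)$, the vector $X_h$ is vertical and nonzero, and so is $X_b=dz_{ib}(X_h)$ at $\zeta_0=z_{ib}(q)$. The vertical entry of $D^2K_b$ at $\zeta_0$ is $d_2(-b,x)/d_2(b,x)<0$. This is condition (b), and (2) is proved.

To prove (i), let $b\le2$ be rational, and let $\mathcal V_b$ be the open set $\{f\in\mathcal V:T_*(f)<b\}$. Let $f_1\in\mathcal V_b$ be a polynomial with rational coefficients, and put $p=f_1\circ p_0$. The map $g\mapsto f_1+g\circ f_1$ is a homeomorphism from $C^\infty(p(M),\R)$ to $C^\infty(p_0(M),\R)$. By (2) and Proposition \ref{generic}, the set $\{f:T_Q>b\}$ is meagre in a neighbourhood of $f_1$. These countably many neighbourhoods cover a dense open subset of $\mathcal V_b$. Hence $\{f\in\mathcal V_b:T_Q>b\}$ is meagre.

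By Baire's theorem, some $f\in\mathcal V$ avoids these sets for all rational $b\le2$. For $h=f\circ p_0$, Theorem \ref{toeplitz} and (1) give
$$
\min(T_+,T_-)\le T_Q\le T_*(f)\le T_- .
$$
Since $T_*(f)<2$ and $T_+\ge3N$, we conclude that $T_-=T_Q<T_+/N$.

To prove (ii), choose $b\le2$ with $T_*({\rm id})<b<(1+1/N)\,T_*({\rm id})$. Apply Proposition \ref{generic} to $p_0$, with the second choice of $\gc$. We obtain real analytic Hamiltonians $h=p_0+g\circ p_0$ with $T_Q\le b$ and $g$ arbitrarily small. For small $g$, continuity of $T_*$ and (1) give $b<(1+1/N)T_-$. As before, $T_+\ge3N$ implies $T_-\le T_Q<T_+/N$.
\end{proof}

\begin{remark}
For these Hamiltonians, Corollary \ref{whole} still recovers the geodesic up to time $T_+$. One may always exponentiate $\hat h$ and then restrict to $\hc_0$. It is compressing to $\hc_0$ before exponentiating that can fail after time $T_-$.
\end{remark}

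\begin{thebibliography}{KMN}

\bibitem[Be]{Be} B. Berndtsson, {\it Long geodesics in the space of K\"ahler metrics}, arXiv:2205.01339.

\bibitem[BLU]{BLU} D. Burns, E. Lupercio and A. Uribe, {\it The exponential map of the complexification of Ham in the real-analytic case}, arXiv:1307.0493.

\bibitem[Ch]{Ch} L. Charles, {\it Semi-classical properties of geometric quantization with metaplectic correction}, Comm. Math. Phys. {\bf 270} (2007).

\bibitem[DLM]{DLM} X. Dai, K. Liu and X. Ma, {\it On the asymptotic expansion of Bergman kernel}, J. Differential Geom. {\bf 72} (2006); arXiv:math/0404494.

\bibitem[Da]{Da} T. Darvas, {\it Geometric pluripotential theory on K\"ahler manifolds}, Contemp. Math. {\bf 735} (2019), 1--104.

\bibitem[DZ]{DZ} A. Deleporte and S. Zelditch, {\it Real-analytic geodesics in the Mabuchi space of K\"ahler metrics and quantization}, arXiv:2210.00763.

\bibitem[Do]{Do} S. K. Donaldson, {\it Symmetric spaces, K\"ahler geometry and Hamiltonian dynamics}, Amer. Math. Soc. Transl. Ser. 2, {\bf 196} (1999), 13--33.

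\bibitem[HK]{HK} B. C. Hall and W. D. Kirwin, {\it Adapted complex structures and the geodesic flow}, Math. Ann. {\bf 350} (2011); arXiv:0811.3083.

\bibitem[Io]{Io} L. Ioos, {\it Geometric quantization of symplectic maps and Witten's asymptotic conjecture}, arXiv:1810.03589.

\bibitem[KMN]{KMN} W. D. Kirwin, J. M. Mour\~ao and J. P. Nunes, {\it Complex time evolution in geometric quantization and generalized coherent state transforms}, J. Funct. Anal. {\bf 265} (2013); arXiv:1203.4767.

\bibitem[LS]{LS} L. Lempert and R. Sz\H{o}ke, {\it Global solutions of the homogeneous complex Monge--Amp\`ere equation and complex structures on the tangent bundle of Riemannian manifolds}, Math. Ann. {\bf 290} (1991).

\bibitem[MM]{MM} X. Ma and G. Marinescu, {\it Holomorphic Morse inequalities and Bergman kernels}, Progr. Math. {\bf 254}, Birkh\"auser, 2007.

\bibitem[M]{M} T. Mabuchi, {\it Some symplectic geometry on compact K\"ahler manifolds I}, Osaka J. Math. {\bf 24} (1987).

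\bibitem[MN]{MN} J. M. Mour\~ao and J. P. Nunes, {\it On complexified analytic Hamiltonian flows and geodesics on the space of K\"ahler metrics}, arXiv:1310.4025.

\bibitem[RZ1]{RZ1} Y. A. Rubinstein and S. Zelditch, {\it The Cauchy problem for the homogeneous Monge--Amp\`ere equation, I. Toeplitz quantization}, J. Differential Geom. {\bf 90} (2012); arXiv:1008.3577.

\bibitem[RZ3]{RZ3} Y. A. Rubinstein and S. Zelditch, {\it The Cauchy problem for the homogeneous Monge--Amp\`ere equation, III. Lifespan}, J. Reine Angew. Math. {\bf 724} (2017), 105--143.

\bibitem[Se]{Se} S. Semmes, {\it Complex Monge--Amp\`ere and symplectic manifolds}, Amer. J. Math. {\bf 114} (1992).

\end{thebibliography}

\end{document}
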